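\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\disc}{\mathfrak{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Effectivity of Iitaka fibrations of compact complex manifolds}
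\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the effective Iitaka fibration problem for arbitrary compact complex manifolds. A single pluricanonical degree defines the Iitaka fibration of all compact complex manifolds of dimension $n$ and Kodaira dimension $\kappa\ge 0$ if and only if $\kappa\ge n-1$ or $n\le 2$. For threefolds of positive Kodaira dimension, we bound the required degree in terms of $h^2(X,\oo_X)$ alone. We also show that one degree works for all such threefolds that satisfy the $\partial\bar\partial$-lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about pluricanonical systems on compact complex manifolds that need not be algebraic or K\"ahler. We write $P_m(X)=h^0(X,mK_X)$ for the plurigenera of such a manifold $X$, and $\kappa(X)$ for its Kodaira dimension. If $\kappa(X)\ge 0$, then $|mK_X|$ defines the Iitaka fibration of $X$ once $m$ is divisible enough, see Section~\ref{sec-prelim}. In dimension $2$, one can choose $m$ independently of $X$.

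\begin{theorem}[\cite{Ii70}]
\label{thm-iitaka-surfaces}
Let $X$ be a compact complex surface with $\kappa(X)\ge 0$. Then $|mK_X|$ defines the Iitaka fibration for every $m\ge 86$ divisible by $12$.
\end{theorem}

Theorem~\ref{thm-iitaka-surfaces} covers non-algebraic and non-K\"ahler surfaces. In the same generality, the effective Iitaka fibration problem is the following.

\begin{question}
\label{question-main}
Fix integers $n\ge 1$ and $0\le\kappa\le n$. Is there a positive integer $m$ such that $|mK_X|$ defines the Iitaka fibration of every compact complex manifold $X$ with $\dim X=n$ and $\kappa(X)=\kappa$?
\end{question}

For projective manifolds this question has a long history. It was answered positively for $\kappa=n$ by Hacon--McKernan, Takayama and Tsuji \cite{HM06,Ta06,Ts06}. Bounds that depend on invariants of the fibers were found by Fujino--Mori \cite{FM00} for $\kappa=1$, by Viehweg--Zhang \cite{VZ09} for $\kappa=2$, and by Birkar--Zhang \cite{BZ16} for all $\kappa$. The full projective case is proved in the recent preprints \cite{OAI26,UI26}, which we do not use.

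The arguments of \cite{FM00,VZ09,BZ16} rely on the positivity of the moduli part in the canonical bundle formula. This positivity holds for K\"ahler manifolds \cite{Fu15}, but fails in general. Several other theorems on pluricanonical forms are known to fail for non-K\"ahler manifolds, see \cite{Wi81,Ma17}. To our knowledge, Question~\ref{question-main} has not been answered for any $n\ge 3$ and $\kappa<n$. We answer it in all cases.

\begin{theorem}
\label{thm-main}
Fix integers $n\ge 1$ and $0\le\kappa\le n$.
\begin{enumerate}
\item Suppose that $\kappa\ge n-1$ or $n\le 2$. Then there is a positive integer $m(n)$ with the following property. For every compact complex manifold $X$ of dimension $n$ and Kodaira dimension $\kappa$, and every positive multiple $m$ of $m(n)$, the system $|mK_X|$ defines the Iitaka fibration.
\item Suppose that $\kappa\le n-2$ and $n\ge 3$. Then for every $r$ there is a compact complex manifold $X$ of dimension $n$ and Kodaira dimension $\kappa$ such that $K_X$ is semi-ample and $P_m(X)=0$ for all $1\le m\le r$.
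\end{enumerate}
\end{theorem}

In particular, effectivity already fails for threefolds. For $\kappa=0$, we show that every positive integer is the order of the canonical bundle of some compact complex threefold, see Example~\ref{ex-index}. For threefolds of positive Kodaira dimension, the failure is governed by one Hodge number.

\begin{theorem}
\label{thm-threefolds}
Let $X$ be a compact complex threefold with $\kappa(X)>0$.
\begin{enumerate}
\item There is a positive integer $m_0$, depending only on an upper bound for $h^2(X,\oo_X)$, such that $|mK_X|$ defines the Iitaka fibration for all positive multiples $m$ of $m_0$.
\item If the natural map $H^2(X,\CC)\to H^2(X,\oo_X)$ is surjective, then $m_0$ can be taken to be an absolute constant.
\end{enumerate}
\end{theorem}

The assumption in (2) holds if the Fr\"olicher spectral sequence of $X$ degenerates at the first page, and in particular if $X$ satisfies the $\partial\bar\partial$-lemma. We do not compute the constants in Theorems~\ref{thm-main} and~\ref{thm-threefolds}. Our methods also leave open the following

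\begin{question}
Does Theorem~\ref{thm-threefolds} hold for threefolds with $\kappa(X)=0$?
\end{question}

\subsection*{Sketch of proof}
On a suitable model $\sigma\colon X\to Y$ of the Iitaka fibration, pluricanonical forms on $X$ correspond to sections of multiples of a $\QQ$-divisor $D$ on the projective manifold $Y$. The problem is to describe $D$ without Hodge theory on $X$.

If $\kappa(X)=\dim X-1$, the fibers are curves of genus one. A canonical bundle formula for such fibrations was proved by Fujita \cite{Fu86} in the algebraic case. Loginov and Shramov \cite{LS25} extended it to arbitrary $X$ by restricting to surfaces. Their formula becomes a linear equivalence after multiplication by an integer that depends on the fibration. We need this integer to be uniform, and we need to identify the spaces of sections. In Section~\ref{sec-cbf} we prove such a version by the same reduction. The theorem of Birkar and Zhang then gives Theorem~\ref{thm-main}(1).

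If $X$ is a threefold with $\kappa(X)=1$, then $Y$ is a curve. In Section~\ref{sec-threefolds} we control the coefficients of $D$ by monodromy, adapting an idea of \cite{FM00}. The moduli part may have negative degree, but only if the fibers carry a holomorphic $2$-form. In that case Riemann--Roch and Serre duality provide a lower bound, which is enough to replace positivity.

The examples for Theorem~\ref{thm-main}(2) are built in Section~\ref{sec-examples}. We take the families of tori of Blanchard \cite{Bl53} and Atiyah \cite{At58}, whose moduli part is arbitrarily negative, and compensate for it by many multiple fibers.

\section{Preliminaries}
\label{sec-prelim}

Our general references are \cite{Ue75} for compact complex manifolds and \cite{BHPV} for surfaces. Manifolds are connected, and threefolds are smooth. A \emph{fibration} is a proper surjective holomorphic map of manifolds with connected fibers. A property holds at a \emph{typical} point if it holds outside a proper closed analytic subset.

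\subsection{Iitaka fibration}
Let $X$ be a compact complex manifold with $\kappa(X)\ge 0$. Consider the field of meromorphic functions generated by all ratios of pluricanonical forms of equal degree. We say that $|mK_X|$ \emph{defines the Iitaka fibration} if $P_m(X)>0$ and the ratios of $m$-canonical forms generate this field. For $\kappa(X)=0$ this just means that $P_m(X)>0$. The property is bimeromorphically invariant.

\begin{theorem}[{\cite[Theorem~6.11]{Ue75}}]
\label{thm-fibration}
Suppose that $\kappa(X)>0$. After replacing $X$ by a smooth modification, there is a fibration $\sigma\colon X\to Y$ onto a projective manifold of dimension $\kappa(X)$ whose fibers over a dense subset of $Y$ are smooth and have Kodaira dimension $0$.
\end{theorem}

We only use this when the fibers are curves or surfaces. Their plurigenera are deformation invariant by \cite{Ii70}, so all smooth fibers of $\sigma$ have the same plurigenera.

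\subsection{Surfaces of Kodaira dimension zero}
\label{subsec-surfaces}
Let $F$ be a compact complex surface with $\kappa(F)=0$. The canonical bundle of its minimal model has finite order $b$, and $b$ divides $12$. Thus $P_m(F)=1$ if $b$ divides $m$, and $P_m(F)=0$ otherwise. A surface with trivial canonical bundle is a K3 surface, a torus or a primary Kodaira surface, so it has $b_2\le 22$. For any compact complex surface, the number $b^+$ of positive squares of the intersection form is $2p_g+1$ in the K\"ahler case and $2p_g$ otherwise. See \cite[Chapters IV and VI]{BHPV}.

\subsection{Effective birationality}
A set of real numbers is a \emph{DCC set} if it contains no infinite strictly decreasing sequence. The finite sums of elements of a DCC set of non-negative numbers again form a DCC set.

\begin{theorem}[{\cite[Theorem~1.3]{BZ16}}]
\label{thm-BZ}
Let $\Lambda$ be a DCC set of non-negative numbers, and let $d,r$ be positive integers. There is a positive integer $m(\Lambda,d,r)$ with the following property. Let $(Y,\Delta)$ be a projective log canonical pair of dimension $d$ with coefficients in $\Lambda$. Let $M$ be a $\QQ$-divisor such that $rM$ is nef and Cartier, and $K_Y+\Delta+M$ is big. Then $|\lfloor m(K_Y+\Delta+M)\rfloor|$ defines a birational map for all positive multiples $m$ of $m(\Lambda,d,r)$.
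\end{theorem}

\section{Preparations}

Here we transfer pluricanonical forms to the base of a fibration. The first two lemmas are standard in the projective case, cf.\ \cite{FM00}.

\begin{construction}
\label{constr-D}
Let $\sigma\colon X\to Y$ be a fibration from a compact complex manifold onto a projective manifold. Let $b$ be a positive integer such that $P_m(F)=1$ for every smooth fiber $F$ and every positive multiple $m$ of $b$. The sheaf $\sigma_*\oo_X(bK_X)$ is coherent of rank one. Since $Y$ is projective, it has a non-zero meromorphic section. We view this section as a meromorphic $b$-canonical form $\varphi$ on $X$ whose poles do not dominate $Y$. For a prime divisor $P\subset Y$, put
\[
d_P=\min_E\frac{\ord_E\varphi}{b\cdot\ord_E\sigma^*P},
\]
where $E$ runs through the prime divisors on $X$ with $\sigma(E)=P$. Only finitely many $d_P$ are non-zero. Put $D=\sum d_PP$.
\end{construction}

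\begin{definition}
The fibration $\sigma$ is \emph{neat} if there is a bimeromorphic morphism $X\to X_0$ onto a manifold that contracts every prime divisor whose image in $Y$ has codimension at least $2$.
\end{definition}

Every fibration over a curve is neat.

\begin{lemma}
\label{lem-sections}
Suppose that $\sigma$ is neat. Then for every positive multiple $m$ of $b$, the map $f\mapsto\sigma^*f\cdot\varphi^{m/b}$ is an isomorphism
\[
H^0(Y,\lfloor mD\rfloor)\longrightarrow H^0(X,mK_X).
\]
If $|\lfloor mD\rfloor|$ defines a birational map, then $|mK_X|$ defines the Iitaka fibration.
\end{lemma}

\begin{proof}
The quotient of a holomorphic $m$-canonical form by $\varphi^{m/b}$ is constant on a typical fiber, because $P_m(F)=1$. Hence it equals $\sigma^*f$ for some $f\in\CC(Y)$.

For any $f\ne 0$, the form $\sigma^*f\cdot\varphi^{m/b}$ has no poles that dominate $Y$. It has no poles along the divisors that map onto $P$ if and only if $\ord_Pf+md_P\ge 0$. If this holds for every $P$, then all poles of the form are contracted by $X\to X_0$. By Hartogs' theorem the form is then holomorphic on $X_0$, and hence on $X$. This proves the first assertion.

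A ratio $s_1/s_2$ of pluricanonical forms of any degree equals $s_1s_2^{b-1}/s_2^b$, so it lies in $\sigma^*\CC(Y)$. This gives the second assertion.
\end{proof}

\begin{lemma}
\label{lem-neat}
Let $\sigma_0\colon X_0\to Y_0$ be a fibration from a compact complex manifold onto a projective manifold, and let $j$ be a rational function on $Y_0$. Then $\sigma_0$ is bimeromorphic to a neat fibration $\sigma\colon X\to Y$ onto a projective manifold such that $j\colon Y\to\PP^1$ is a morphism, and $\sigma$ is smooth over the complement of a simple normal crossing divisor.
\end{lemma}

\begin{proof}
By the flattening theorem \cite{Hi75}, there is a projective modification $Y\to Y_0$ such that the main component $\overline X$ of $X_0\times_{Y_0}Y$ is equidimensional over $Y$. This remains true after further modifications of $Y$. So we may assume that $Y$ is smooth, that $j$ is a morphism, and that the preimage of the set of critical values of $\sigma_0$ is a simple normal crossing divisor.

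Let $X\to\overline X$ be a resolution that is an isomorphism over the smooth locus. A prime divisor on $X$ that is not contracted by $X\to X_0$ maps onto a divisor of $\overline X$. By equidimensionality, its image in $Y$ has codimension at most $1$.
\end{proof}

On curves we will use the following elementary statement in place of Theorem~\ref{thm-BZ}. The degree of $G$ is allowed to be much smaller than that of the canonical class.

\begin{lemma}
\label{lem-curve}
Let $\Lambda\subset[0,1]$ be a DCC set, and let $N\ge 1$ and $h\ge 0$ be integers. There is a positive integer $m_0$ with the following property. Let $D=G+\Delta$ be a $\QQ$-divisor of positive degree on a smooth projective curve of genus $g$. Suppose that $NG$ is integral, that $\deg G\ge g-1-h$, and that the coefficients of $\Delta$ lie in $\Lambda$. Then $\lfloor mD\rfloor$ is very ample for all positive multiples $m$ of $m_0$.
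\end{lemma}

\begin{proof}
The number $\deg G$ lies in $\frac1N\ZZ$ and is at least $-1-h$. Therefore $\deg D$ lies in a DCC set that depends only on $\Lambda$, $N$ and $h$. Thus $\deg D\ge\varepsilon$ for some $\varepsilon>0$ that depends only on these data.

Put $a=\deg D+1+h$. Then $1\le a$, $g\le a$ and $\deg\Delta\le a$. Let $\delta$ be the smallest positive element of $\Lambda\cup\{1\}$. The support of $\Delta$ has at most $a/\delta$ points. So for $m$ divisible by $N$ we have
\[
\deg\lfloor mD\rfloor\ge m\deg D-a/\delta.
\]
If $m\ge(3+1/\delta)\big(1+(1+h)/\varepsilon\big)$, the right hand side is at least $3a\ge 2g+1$.
\end{proof}

\section{Canonical bundle formula}
\label{sec-cbf}

We now compute $D$ when the fibers are curves of genus one. Let $\theta$ be a non-zero holomorphic $1$-form on such a curve, and let
\[
\disc(\theta)=g_2^3-27g_3^2\ne 0
\]
be the discriminant of its period lattice. One has $\disc(c\theta)=c^{-12}\disc(\theta)$ for $c\in\CC^\times$. Consider the DCC set
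\[
\Lambda_1=\left\{\tfrac16,\tfrac14,\tfrac13\right\}\cup\left\{1-\tfrac1q\ \middle|\ q=1,2,\ldots\right\}.
\]
We begin with a local form of Kodaira's formula, cf.\ \cite{Ue73} and \cite[\S2]{Fu86}.

\begin{lemma}
\label{lem-kodaira}
Let $S$ be a smooth surface with a fibration over a disc with coordinate $t$. Assume that the fibration is smooth over $t\ne 0$, with fibers of genus one. Let $dt\wedge\theta$ be a meromorphic $2$-form on $S$ with no zeros or poles outside the central fiber $S_0$. Put
\[
d=\min_{E\subset S_0}\frac{\ord_E(dt\wedge\theta)}{\ord_Et}.
\]
Then $\disc(\theta)$ and the $j$-invariant of the fibers are meromorphic functions of $t$, and
\begin{equation}
\label{eq-kodaira}
12d+\ord_0\disc(\theta)=12a+e.
\end{equation}
Here $e\ge 0$ is the order of the pole of $j$ at $0$, and $a\in\Lambda_1$. If the fibration is smooth, then $a=0$.
\end{lemma}

\begin{proof}
The form $t^l(dt\wedge\theta)^m$ is holomorphic if and only if $l+md\ge 0$. Hence $d$ is unchanged when we contract a $(-1)$-curve, and we may assume that $S$ is relatively minimal. We use Kodaira's description of singular fibers, see \cite[Chapter V]{BHPV}.

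Suppose first that $S_0$ is not multiple. After shrinking the disc there is a section, and $S$ is the minimal resolution of a minimal Weierstrass model $y^2=4x^3-g_2(t)x-g_3(t)$. For $\theta_0=dx/y$, the form $dt\wedge\theta_0$ has no zeros or poles on $S$. We have $\theta=f(t)\theta_0$ with $f$ meromorphic, and $d=\ord_0f$. So the left hand side of \eqref{eq-kodaira} is $\ord_0\disc(\theta_0)$. This number equals $e$ for type $I_e$ and $e+6$ for type $I_e^*$. For the types $II$, $III$, $IV$, $IV^*$, $III^*$, $II^*$ we have $e=0$, and it equals $2,3,4,8,9,10$, respectively. In each case \eqref{eq-kodaira} holds with $a\in\Lambda_1$.

Suppose now that $S_0$ has multiplicity $q\ge 2$. The normalization $S'$ of the base change $t=s^q$ is an unramified cover of $S$, and its central fiber has type $I_{e'}$ for some $e'\ge 0$. By the first case, $\disc(\theta)$ and $j$ are meromorphic in $s$, hence in $t$, and $e'=qe$. The number attached to the form $ds\wedge\theta$ on $S'$ is $d'=qd-(q-1)$. The first case gives $12d'+q\ord_0\disc(\theta)=qe$, which is \eqref{eq-kodaira} with $a=1-1/q$.
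\end{proof}

\begin{proposition}[{cf.\ \cite{Fu86,LS25}}]
\label{prop-cbf}
Let $\sigma\colon X\to Y$ be a fibration from a compact complex manifold onto a projective manifold, whose typical fiber is a curve of genus one. Let $D$ be as in Construction~\ref{constr-D} with $b=1$. Then the $j$-invariant of the fibers is a rational function on $Y$, and
\[
D=K_Y+\Delta+\tfrac1{12}J-\tfrac1{12}\dv(\disc)
\]
for some rational function $\disc$. Here $K_Y$ is a canonical divisor, $J$ is the polar divisor of $j$, and $\Delta$ has coefficients in $\Lambda_1$ and is supported on the set of critical values of $\sigma$.
\end{proposition}

\begin{proof}
Put $n=\dim X$. Choose a non-zero rational $(n-1)$-form $\eta$ on $Y$, and put $K_Y=\dv(\eta)$. Let $Y^\circ\subset Y$ be a dense Zariski open subset over which $\sigma$ is smooth and $\varphi$, $\eta$ have no zeros or poles. Over $Y^\circ$ we write $\varphi=\sigma^*\eta\wedge\theta$ for a relative $1$-form $\theta$. Then $\disc=\disc(\theta)$ and $j$ are holomorphic functions on $Y^\circ$.

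Let $P\subset Y$ be a prime divisor, and let $E_1,\ldots,E_l$ be the prime divisors that map onto $P$. Choose a small polydisc $U$ around a typical point of $P$, with coordinates $(t,y)\in\CC\times\CC^{n-2}$, such that $P\cap U=\{t=0\}$ and $U\setminus P\subset Y^\circ$. We may assume that over $U$ the divisors $\sigma^*P$ and $\dv(\varphi)$ are supported on $E=\bigcup E_i$. Write $\eta=ut^k\,dt\wedge dy$, where $u$ is a unit, $k=\ord_P\eta$ and $dy=dy_1\wedge\ldots\wedge dy_{n-2}$.

Let $S_y$ be the preimage of the disc $\{y=\mathrm{const}\}$. By Sard's theorem, for almost all $y$ it is a smooth surface transverse to the smooth locus of $E$. The singular locus of $E$ has dimension at most $n-2$, so for almost all $y$ it contains no curve of $S_y$. Also, every $E_i$ meets $S_y$. For such $y$, dividing $\varphi$ by $dy$ gives the meromorphic $2$-form $\pm ut^k\,dt\wedge\theta$ on $S_y$. Along each component of $E_i\cap S_y$, this form has order $\ord_{E_i}\varphi$, and $t$ has order $\ord_{E_i}\sigma^*P$. By Lemma~\ref{lem-kodaira}, the functions $\disc(\cdot,y)$ and $j(\cdot,y)$ are meromorphic at $t=0$, and
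\begin{equation}
\label{eq-slice}
12(d_P-k)+\ord_0\disc(\cdot,y)=12a(y)+e(y),
\end{equation}
where $a(y)\in\Lambda_1$, and $e(y)$ is the order of the pole of $j(\cdot,y)$.

Expand $\disc=\sum_{i\in\ZZ}c_i(y)t^i$ on $U\setminus P$. For some $i_0$, all the holomorphic functions $c_i$ with $i<i_0$ vanish on a set of positive measure, and hence vanish identically. Thus $\disc$ is meromorphic on $U$, and the same argument applies to $j$. So both functions are meromorphic outside an analytic subset of codimension at least $2$ in $Y$. By Levi's extension theorem they are rational.

For almost all $y$ we have $\ord_0\disc(\cdot,y)=\ord_P\disc$ and $e(y)=\ord_PJ$. So \eqref{eq-slice} says that the coefficient of $P$ in
\[
\Delta=D-K_Y-\tfrac1{12}J+\tfrac1{12}\dv(\disc)
\]
equals $a(y)\in\Lambda_1$. It is zero if $\sigma$ is smooth over a typical point of $P$.
\end{proof}

\begin{corollary}
\label{cor-elliptic}
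Let $X$ be a compact complex manifold of dimension $n\ge 2$ with $\kappa(X)=n-1$. Then $|mK_X|$ defines the Iitaka fibration for all positive multiples $m$ of $12\,m(\Lambda_1,n-1,12)$.
\end{corollary}

\begin{proof}
Take the fibration given by Theorem~\ref{thm-fibration}. Its typical fiber is a curve of genus one, and $j$ is rational by Proposition~\ref{prop-cbf}. Pass to a model $\sigma\colon X\to Y$ as in Lemma~\ref{lem-neat}, and apply Proposition~\ref{prop-cbf} to this model. The divisor $\Delta$ has simple normal crossing support and coefficients in $[0,1)$, so $(Y,\Delta)$ is log canonical. The Cartier divisor $J=j^*(\infty)$ is nef.

Put $M=\frac1{12}J$. For $m$ divisible by $12$ we have
\[
\lfloor mD\rfloor\sim\lfloor m(K_Y+\Delta+M)\rfloor.
\]
Since $\kappa(X)=\dim Y$, Lemma~\ref{lem-sections} shows that $K_Y+\Delta+M$ is big. It remains to apply Theorem~\ref{thm-BZ} and the second assertion of Lemma~\ref{lem-sections}.
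\end{proof}

\section{Threefolds of Kodaira dimension one}
\label{sec-threefolds}

The goal of this section is Theorem~\ref{thm-threefolds}. We fix the following setting.

\begin{assumptions}
\label{assumptions}
Let $X$ be a compact complex threefold with $\kappa(X)=1$. Let $\sigma\colon X\to C$ be a fibration over a curve of genus $g$. The smooth fibers of $\sigma$ have Kodaira dimension $0$, and all fibers have simple normal crossing support.
\end{assumptions}

Let $b$ be the order of the canonical bundle of the minimal model of a smooth fiber. Take $\varphi$ and $D=\sum d_pp$ as in Construction~\ref{constr-D}. Then $\deg D>0$ by Lemma~\ref{lem-sections}. For $p\in C$, write $\sigma^*p=\sum m_EE$ and $k_E=\frac1b\ord_E\varphi$. Thus $d_p=\min k_E/m_E$. Put
\[
\lambda_p=\min_E\frac{k_E+1}{m_E}.
\]
For all but finitely many $p$ we have $d_p=0$ and $\lambda_p=1$.

Choose a non-zero rational $1$-form $\eta$ on $C$. Let $C^\circ\subset C$ be the complement of a sufficiently large finite set. Over $C^\circ$ we write $\varphi=(\sigma^*\eta)^b\otimes\theta$, where $\theta$ restricts to a non-zero holomorphic $b$-canonical form $\theta_x$ on each fiber $F_x$. Put
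\[
\nu(x)=\int_{F_x}|\theta_x|^{2/b},\qquad x\in C^\circ.
\]

\begin{lemma}
\label{lem-integral}
Let $t$ be a coordinate centered at $p\in C$, and let $U$ be a small disc around $p$.
\begin{enumerate}
\item For $s\in\RR$, the integral $\int_U|t|^{-2s}\nu\,|\eta|^2$ is finite if and only if $s<\lambda_p$.
\item Near $p$ we have $\nu\ge c\,|t|^{2(\lambda_p-1-\ord_p\eta)}$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fubini's theorem, the integral equals $\int_{\sigma^{-1}(U)}|t|^{-2s}|\varphi|^{2/b}$. In normal crossing coordinates $z_E$, its density is at most a constant times $\prod|z_E|^{2(k_E-sm_E)}$. Near a typical point of $E$, it is comparable to $|z_E|^{2(k_E-sm_E)}$. So the integral is finite exactly when $k_E-sm_E>-1$ for all $E$. This proves (1).

Take a component $E$ that computes $\lambda_p$. Near its typical point there are coordinates with $t=z_1^{m_E}$. The integral of $|\varphi/dt^b|^{2/b}$ over the part of $F_t$ lying in this chart is comparable to $|z_1|^{2(k_E+1-m_E)}=|t|^{2(\lambda_p-1)}$. This proves (2).
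\end{proof}

Next we express $\nu$ in terms of periods.

\begin{construction}
\label{constr-periods}
Let $X'$ be a $\mu_b$-equivariant resolution of the cyclic cover of $X$ obtained by taking a $b$-th root $\varphi'$ of $\varphi$. If $b=1$, take $X'=X$. We may assume that all fibers of $\sigma'\colon X'\to C$ have simple normal crossing support. After shrinking $C^\circ$, the map $\sigma'$ is smooth over $C^\circ$. Each fiber $F'_x$ with $x\in C^\circ$ is then a blow-up of a surface with trivial canonical bundle, namely of the canonical cover of the minimal model of $F_x$.

Write $\varphi'=\sigma'^*\eta\wedge\theta'$. The classes $u(x)=[\theta'_x]\in H^2(F'_x,\CC)$ form a holomorphic section of a flat bundle on $C^\circ$. Up to a positive constant factor,
\[
\nu=H(u,u),\qquad\text{where}\quad H(v,w)=\int_{F'_x}v\wedge\overline w.
\]

The components of the zero divisor of $\theta'_x$ are exactly the curves contracted in the minimal model of $F'_x$. After shrinking $C^\circ$ again, their classes are permuted by monodromy. Their orthogonal complements $W_x\subset H^2(F'_x,\QQ)$ form a local system $W$, which has rank at most $22$ by Section~\ref{subsec-surfaces}. A holomorphic $2$-form has zero integral over a curve, so $u(x)\in W_x\otimes\CC$.
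\end{construction}

Let $N_0$ be the least common multiple of the orders of all roots of unity of degree at most $22$ over $\QQ$. Put $N=2N_0$. Note that $12$ divides $N$.

\begin{proposition}
\label{prop-coefficients}
For every $p\in C$ we have $N\lambda_p\in\ZZ$. Moreover,
\[
\lambda_p-d_p=\frac{v}{Nq}
\]
for some integers $q\ge 1$ and $1\le v\le N$.
\end{proposition}

\begin{proof}
Let $t$ be a coordinate centered at $p$. Locally along the fiber of $X'$ over $p$, the function $t$ is a monomial $\prod z_i^{m_i}$. The monodromy of a monomial acts with finite order on the cohomology of its Milnor fiber. By the spectral sequence of nearby cycles, the eigenvalues of the monodromy $T$ of $W$ around $p$ are therefore roots of unity. Since $W$ is rational of rank at most $22$, the operator $T^{N_0}$ is unipotent.

We claim that the periods of $\theta'$ are $O(|t|^{-A})$ on every sector, for some $A$. Patch the local vector fields $m_1^{-1}z_1\partial/\partial z_1$ by a partition of unity. This gives a smooth vector field $\xi$ of type $(1,0)$, defined near the fiber over $p$, that lifts $t\,\partial/\partial t$. The flows of its real and imaginary parts carry a fixed smooth fiber to $F'_t$ in time $O(\log(1/|t|))$. By Gr\"onwall's inequality, the area of a transported $2$-cycle is bounded by a negative power of $|t|$. The same kind of bound holds for the sup-norm of $\theta'_t$, since this form is the restriction of the contraction of $\varphi'$ with $\xi$, divided by $\eta(t\,\partial/\partial t)$. This proves the claim.

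Put $t=z^{N_0}$, and regard $u$ as a multivalued function with values in a fixed fiber of $W\otimes\CC$. With the convention $u(e^{2\pi i}t)=Tu(t)$, the function
\[
\exp\Big(-\frac{\log z}{2\pi i}\log T^{N_0}\Big)u
\]
is single-valued in $z$, and by the claim it is meromorphic at $z=0$. So the coordinates of $u$ are polynomials in $\log t$ whose coefficients are meromorphic in $t^{1/N_0}$. It follows that
\[
\int_0^{2\pi}\nu(re^{i\alpha})\,d\alpha=\sum_l f_l(r^{1/N_0})(\log r)^l,
\]
where the sum is finite and each $f_l$ is meromorphic at $0$. The left hand side is positive. Hence, as $r\to 0$, it is asymptotic to $c\,r^\gamma|\log r|^l$ for some $c>0$, $l\ge 0$ and $\gamma\in\frac1{N_0}\ZZ$. By Lemma~\ref{lem-integral}(1),
\[
\lambda_p=\gamma/2+\ord_p\eta+1\in\tfrac1N\ZZ.
\]

Finally, let $E$ be a component with $d_p=k_E/m_E$, and put $q=m_E$. Then $0<\lambda_p-d_p\le 1/q$. The number $v=Nq(\lambda_p-d_p)=qN\lambda_p-Nk_E$ is an integer, because $b$ divides $N$. Thus $1\le v\le N$.
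\end{proof}

When $b>1$, the usual positivity survives without any K\"ahler assumption.

\begin{proposition}
\label{prop-b-large}
If $b>1$, then $\sum_p(\lambda_p-1)\ge 2g-2$.
\end{proposition}

\begin{proof}
Let $\dot u$ be the derivative of $u$ with respect to a local coordinate $t$ on $C^\circ$. Put
\[
w=\dot u-\frac{H(\dot u,u)}{H(u,u)}\,u,\qquad\text{so that}\qquad
\frac{\partial^2\log\nu}{\partial t\,\partial\bar t}=\frac{H(w,w)}{H(u,u)}.
\]
The classes $u$ and $\overline u$ span a plane on which $H$ is positive definite. The class $w$ is orthogonal to $u$ by definition. It is also orthogonal to $\overline u$, as one sees by differentiating the identity $\int u\wedge u=0$.

If $F'_x$ is not K\"ahler, then $b^+(F'_x)=2$, and so $H(w,w)\le 0$. If $F'_x$ is K\"ahler, then $b^+(F'_x)=3$. In this case choose a $\mu_b$-invariant K\"ahler class $\omega$. The classes $u$, $\overline u$ and $w$ lie in eigenspaces of non-trivial characters of $\mu_b$, so they are orthogonal to $\omega$. Thus $w$ is orthogonal to a positive definite subspace of dimension $3$, and again $H(w,w)\le 0$.

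Hence $\psi=-\log\nu$ is subharmonic on $C^\circ$. Put $a_p=\ord_p\eta+1-\lambda_p$. By Lemma~\ref{lem-integral}(2), the function $\psi-a_p\log|t|^2$ is bounded above near $p$, so it extends to a subharmonic function across $p$. Therefore $\frac{i}{2\pi}\partial\bar\partial\psi\ge\sum a_p\delta_p$ as currents on $C$. Integrating over $C$, we get $\sum a_p\le 0$, which is the required inequality.
\end{proof}

For $b=1$ this inequality is false, as the examples of Section~\ref{sec-examples} show. We use the following substitute.

\begin{proposition}
\label{prop-b-one}
Suppose that $b=1$, and put $h=h^1(C,\sigma_*\oo_X(K_X))$. Then
\[
\deg\lfloor D\rfloor\ge g-1-h\qquad\text{and}\qquad h\le h^2(X,\oo_X).
\]
If $H^2(X,\CC)\to H^2(X,\oo_X)$ is surjective, then $h\le 22$.
\end{proposition}

\begin{proof}
By the definition of $D$, the sheaf $\mathcal L=\sigma_*\oo_X(K_X)$ is isomorphic to $\oo_C(\lfloor D\rfloor)$. The first inequality follows from Riemann--Roch. By the Leray spectral sequence, the map $H^1(C,\mathcal L)\to H^1(X,K_X)$ is injective. The second inequality then follows from Serre duality.

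Represent a class in $H^1(C,\mathcal L)$ by an $\mathcal L$-valued $(0,1)$-form $\beta$, and view $\sigma^*\beta$ as a $(3,1)$-form on $X$. Consider the pairing
\[
H^2(X,\CC)\times H^1(C,\mathcal L)\to\CC,\qquad([\alpha],[\beta])\mapsto\int_X\alpha\wedge\sigma^*\beta.
\]
Only the $(0,2)$-part of $\alpha$ contributes. So this is the Serre pairing of the images of the two classes in $H^2(X,\oo_X)$ and $H^1(X,K_X)$. Under the surjectivity assumption, the induced map $H^2(X,\CC)\to H^1(C,\mathcal L)^\vee$ is therefore surjective.

Fix $x\in C^\circ$, and suppose that $[\alpha]|_{F_x}$ is orthogonal to $W_x$. Since $W$ is a local system, the same holds at every point of $C^\circ$. Then $\alpha\wedge\theta$ has zero integral over every fiber above $C^\circ$. By Fubini's theorem, $[\alpha]$ pairs to zero with every $[\beta]$. Such classes $[\alpha]$ form a subspace of codimension at most $\dim W_x\le 22$. Hence $h\le 22$.
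\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threefolds}]
If $\kappa(X)=3$, then $X$ is bimeromorphic to a projective manifold, and we use Theorem~\ref{thm-BZ} with $\Delta=M=0$. If $\kappa(X)=2$, we use Corollary~\ref{cor-elliptic}.

Let $\kappa(X)=1$. Pull-back to a smooth modification is an isomorphism on $H^2(\oo)$, so it preserves the hypotheses of both assertions. Thus we may work under Assumptions~\ref{assumptions}. Put
\[
\Lambda_2=\left\{\frac aN-\frac v{Nq}\ \middle|\ a,v,q\in\ZZ,\ 0\le a\le 2N,\ 1\le v\le N,\ q\ge 1\right\}\cap[0,1].
\]
This set lies in a finite union of increasing sequences, so it is a DCC set. By Proposition~\ref{prop-coefficients}, it contains $d_p-\lfloor d_p\rfloor$ and $d_p-\lambda_p+1$ for every $p$.

If $b>1$, put $G=\sum(\lambda_p-1)p$. If $b=1$, put $G=\lfloor D\rfloor$. In both cases $NG$ is integral, and the coefficients of $D-G$ lie in $\Lambda_2$. In the first case $\deg G\ge 2g-2\ge g-2$ by Proposition~\ref{prop-b-large}. In the second case $\deg G\ge g-1-h$ by Proposition~\ref{prop-b-one}, where $h\le h^2(X,\oo_X)$, and $h\le 22$ under the hypothesis of assertion (2). Both assertions now follow from Lemmas~\ref{lem-curve} and~\ref{lem-sections}.
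\end{proof}

\section{Logarithmic transformations}
\label{sec-examples}

It remains to construct manifolds with many vanishing plurigenera. We first recall a classical family of tori.

\begin{example}[\cite{Bl53,At58}]
\label{ex-atiyah}
Fix $e\ge 0$, and choose sections $s_1,s_2$ of $\oo_{\PP^1}(e)$ without common zeros. Consider the sections
\[
\ell_1=(s_1,s_2),\quad\ell_2=(is_1,-is_2),\quad\ell_3=(s_2,-s_1),\quad\ell_4=(is_2,is_1)
\]
of $V=\oo_{\PP^1}(e)^{\oplus 2}$. A non-trivial real linear combination of them is the image of $(s_1,s_2)$ under a matrix $\left(\begin{smallmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{smallmatrix}\right)$ with determinant $|\alpha|^2+|\beta|^2>0$. So they generate a lattice in every fiber of $V$. The quotient is a smooth family of $2$-dimensional tori $\pi\colon Z\to\PP^1$, and
\[
K_Z\cong\pi^*(K_{\PP^1}\otimes\det V^\vee)\cong\pi^*\oo_{\PP^1}(-2-2e).
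\]
\end{example}

We add multiple fibers to this family by Kodaira's logarithmic transformation, cf.\ \cite[\S V.13]{BHPV}.

\begin{proposition}
\label{prop-log-transform}
For all integers $e\ge 0$, $k\ge 0$ and $q\ge 2$, there is a compact complex threefold $X$ with a fibration $\sigma\colon X\to\PP^1$ such that
\[
\sigma_*\oo_X(mK_X)\cong\oo_{\PP^1}(\delta_m),\qquad\text{where}\quad\delta_m=m(k-2-2e)-k\lceil m/q\rceil,
\]
for all $m\ge 1$. Moreover, $\oo_X(qK_X)\cong\sigma^*\oo_{\PP^1}(\delta_q)$.
\end{proposition}

\begin{proof}
Let $Z$ be as in Example~\ref{ex-atiyah}. Take a small disc $U\subset\PP^1$ with coordinate $t$, and trivialize $V$ over $U$, with fiber coordinates $x=(x_1,x_2)$. Let $Z'$ be the pull-back of $\pi^{-1}(U)$ under $t=s^q$. The automorphism
\[
(s,x)\mapsto\Big(\exp(2\pi i/q)\,s,\ x+\frac1q\,\ell_1(s^q)\Big)
\]
generates a free action of $\ZZ/q$ on $Z'$. For $s\ne 0$, the map
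\begin{equation}
\label{eq-gluing}
(s,x)\mapsto\Big(s^q,\ x-\frac{\log s}{2\pi i}\,\ell_1(s^q)\Big)
\end{equation}
is well defined modulo the lattice, and it is invariant under this action. It identifies the complement of the central fiber in $Z'/(\ZZ/q)$ with $\pi^{-1}(U\setminus\{0\})$. So we can replace $\pi^{-1}(U)$ by $Z'/(\ZZ/q)$.

Do this at $k$ distinct points $p_1,\ldots,p_k$. We obtain a compact threefold $X$ and a fibration $\sigma\colon X\to\PP^1$ with $\sigma^*p_i=qF_i$, where the $F_i$ are tori. The map \eqref{eq-gluing} pulls $dt\wedge dx_1\wedge dx_2$ back to $qs^{q-1}ds\wedge dx_1\wedge dx_2$. Therefore
\[
\oo_X(K_X)\cong\sigma^*\oo_{\PP^1}(-2-2e)\otimes\oo_X\Big(\sum(q-1)F_i\Big).
\]
This gives the formula for $qK_X$. It also shows that $\sigma_*\oo_X(mK_X)$ is a line bundle of degree $-m(2+2e)+k\lfloor m(q-1)/q\rfloor=\delta_m$.
\end{proof}

\begin{example}
\label{ex-index}
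For $q\ge 2$, take $k=2q$ and $e=q-2$, and denote the resulting threefold by $A_q$. Then $\delta_m=2(m-q\lceil m/q\rceil)$. This number is zero if $q$ divides $m$, and negative otherwise. Hence $qK_{A_q}$ is trivial, and $P_m(A_q)=0$ for $1\le m<q$. So $\kappa(A_q)=0$, and the canonical bundle of $A_q$ has order exactly $q$.
\end{example}

\begin{example}
\label{ex-kappa-one}
For $q\ge 3$, take $k=2q$ and $e=q-3$, and denote the resulting threefold by $B_q$. Then $\delta_m=4m-2q\lceil m/q\rceil$. Since $\delta_q=2q>0$, the canonical bundle of $B_q$ is semi-ample and $\kappa(B_q)=1$. On the other hand, $P_m(B_q)=0$ for $1\le m<q/2$.
\end{example}

We can now complete the answer to Question~\ref{question-main}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We start with (1). If $\kappa=n$, then $X$ is bimeromorphic to a projective manifold of general type, and we use Theorem~\ref{thm-BZ} with $\Delta=M=0$. If $\kappa=n-1\ge 1$, we use Corollary~\ref{cor-elliptic}. In the remaining cases $\kappa=0$ and $n\le 2$, so $P_m(X)=1$ whenever $12$ divides $m$.

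For (2), choose $q\ge 3$ with $q>2r$. Let $E$ be an elliptic curve, and let $C$ be a curve of genus $2$. Put
\[
X=\begin{cases}
A_q\times E^{n-3}&\text{if }\kappa=0,\\
B_q\times C^{\kappa-1}\times E^{n-2-\kappa}&\text{if }1\le\kappa\le n-2.
\end{cases}
\]
Then $\dim X=n$, and $K_X$ is semi-ample. Plurigenera are multiplicative in products. Hence $\kappa(X)=\kappa$, and $P_m(X)=0$ for $1\le m\le r$ by Examples~\ref{ex-index} and~\ref{ex-kappa-one}.
\end{proof}

\end{document}
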